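\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rq}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Modified wave operators for the Vlasov--Poisson system as flow maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bigorgne's theorems on the three-dimensional Vlasov--Poisson system: small solutions satisfy modified scattering in the weighted Sobolev space of their data, and the wave operators are homeomorphisms between open subsets of that space, locally Lipschitz for a weaker norm. We shear the phase space by the Coulomb field of the velocity marginal of the solution. Since the marginal is invariant under such shears, the system becomes a closed transport equation whose vector field is integrable in time. Initial data and scattering states are then Cauchy data for a single equation on the compact interval $[0,\infty]$, and both theorems follow from its well-posedness.
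\end{abstract}

\tableofcontents

\section{Introduction}

This article is concerned with the long time behavior of the Vlasov--Poisson system
\begin{equation}\label{VP}
\partial_t f+v\cdot\nabla_xf-\lambda\nabla_x\phi\cdot\nabla_vf=0,\qquad \Delta_x\phi=\int_{\R^3}f\,\dr v, \tag{VP}
\end{equation}
where
\begin{itemize}
\item the unknown $f(t,x,v)$, with $(x,v)\in\R^3\times\R^3$, is real valued and may change sign;
\item $\Delta^{-1}$ is the convolution with $-1/(4\pi|x|)$;
\item $\lambda=1$ corresponds to attractive forces and $\lambda=-1$ to repulsive ones.
\end{itemize}
Global existence goes back to \cite{BD} for small data and to \cite{Pfa,Sch,LP} for large nonnegative data.

\subsection{Modified scattering and the loss of regularity}

The force decays only like $t^{-2}$, so particles drift logarithmically away from free motion. Modified scattering for small data was obtained by Choi and Kwon \cite{CK}. Ionescu, Pausader, Wang and Widmayer \cite{IPWW} identified the correction in terms of the scattering state. With
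\[
\ell(t):=\log\la t\ra,\qquad \Phi[u]:=\nabla_v\Delta_v^{-1}\int_{\R^3}u(x,\cdot)\,\dr x,
\]
there is a function $f_\infty$ such that
\begin{equation}\label{defg}
g(t,x,v):=f\big(t,x+tv+\lambda\ell(t)\Phi[f_\infty](v),v\big)
\end{equation}
tends to $f_\infty$ as $t\to+\infty$. Pankavich \cite{Pan22} proved a large data version under a decay assumption on the field. Wave operators were constructed by Flynn, Ouyang, Pausader and Widmayer \cite{FOPW}; see also \cite{ST}, and \cite{Cav,HX} for recent work on related systems.

The authors of \cite{FOPW} asked for a topology in which the scattering map loses nothing. Bigorgne \cite{Big} found one, and proved that the wave operators are homeomorphisms for it. Our purpose is to give a simpler proof of his two main theorems. No result of \cite{Big} is used.

\subsection{Statement of the main results}

Throughout the paper,
\[
1<p<\infty,\qquad p_\infty:=\lfloor 3/p\rfloor+1,\qquad N\geq 2p_\infty .
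\]

\begin{Def}[\cite{Big}]
For $k\geq0$ and $n=(n_x,n_v)\in\mathbb Z^2$, let $\B_k^n$ be the Banach space with norm
\[
\E_k^n[u]:=\sum_{|\alpha_x|+|\alpha_v|\leq k}\big\|\la x\ra^{n_x+|\alpha_x|}\la v\ra^{n_v+k-|\alpha_x|}\partial_x^{\alpha_x}\partial_v^{\alpha_v}u\big\|_{L^p(\R^6)}.
\]
The superscript is omitted when $n=(7,7)$.
\end{Def}

\begin{Def}
A \emph{solution} of \eqref{VP} is a distributional solution for which
\[
f_\circ(t,x,v):=f(t,x+tv,v)
\]
is weakly continuous and locally bounded in time, with values in $\B_N$. A solution on $\R_+$ \emph{scatters to} $f_\infty\in\B_N$ if the function $g(t)$ in \eqref{defg} is bounded in $\B_N$ and tends to $f_\infty$ in the sense of distributions.
\end{Def}

These are the classes in which uniqueness is understood, here as in \cite{Big}. We will see that the force field of a solution is $C^1$ in $x$ and that $f$ is constant along the characteristics. In particular, $f$ is $C^1$ whenever its data are.

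\begin{Th}\label{Th1}
There exist $\varepsilon_0,C>0$, depending only on $(N,p)$, such that the following holds whenever $\E_N[f_{\mathrm{data}}]\leq\varepsilon_0$.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item There is a unique solution $f$ of \eqref{VP} with $f(0)=f_{\mathrm{data}}$, and it is global.
\item It scatters to some $f_\infty\in\B_N$, and $\E_N[g(t)]\leq2\,\E_N[f_{\mathrm{data}}]$ for all $t\geq0$.
\item We have $\E_N[g(t)-f_\infty]\to0$ as $t\to+\infty$, and
\[
\E_{N-1}[g(t)-f_\infty]\leq C\,\frac{(1+\ell(t))^C}{\la t\ra}\,\E_N[f_{\mathrm{data}}],\qquad t\geq0 .
\]
\end{enumerate}
Conversely, if $\E_N[f_\infty]\leq\varepsilon_0$, then exactly one global solution scatters to $f_\infty$, and it satisfies \textup{(B)} and \textup{(C)} with $f_\infty$ in place of $f_{\mathrm{data}}$.

In both cases, if the datum also lies in $\B_N^n$ with $n_x,n_v\geq7$, then \textup{(B)} and \textup{(C)} hold for the norms $\E_N^n$ and $\E_{N-1}^n$, with constants depending on $n$.
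\end{Th}

\begin{Def}
Let $n_x,n_v\geq7$. We denote by $\mathcal O_+^{N,n}$ the set of those $f_\infty\in\B_N^n$ to which some solution $f$ on $\R_+$ scatters, and we put $\W_+(f_\infty):=f(0)$. The set $\mathcal O_-^{N,n}$ and the map $\W_-$ are defined in the same way for $t\to-\infty$, with $\lambda$ replaced by $-\lambda$ in \eqref{defg}.
\end{Def}

\begin{Th}\label{Th2}
Let $n_x,n_v\geq7$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $\W_\pm$ is well defined. Its domain $\mathcal O_\pm^{N,n}$ and its image are nonempty open subsets of $\B_N^n$.
\item It is a homeomorphism onto its image for the norm $\E_N^n$.
\item It is locally Lipschitz for $\E_{N-1}^n$. More precisely, for every $u\in\mathcal O_\pm^{N,n}$ and $M>0$, there is $\delta>0$ such that $\W_\pm$ is defined and Lipschitz for $\E_{N-1}^n$ on the set $\{u':\E_N^n[u']\leq M,\ \E_{N-1}^n[u'-u]\leq\delta\}$. The same holds for $\W_\pm^{-1}$.
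\item The set $\mathcal O_\pm^{N,n}$ contains a neighborhood of every nonnegative function in $C_c^N(\R^6)$. If $\lambda=-1$, the image of $\W_\pm$ contains a neighborhood of every nonnegative, spherically symmetric function in $C_c^N(\R^6)$.
\end{enumerate}
\end{Th}

It follows that the scattering map $\W_+^{-1}\circ\W_-$ is a homeomorphism, locally Lipschitz for $\E_{N-1}^n$, on the open neighborhood of $0$ where it is defined.

\begin{Rq}
In \cite{Big}, the exponent satisfies $p>3/2$, the rate in (C) is $\la t\ra^{-1/3}$, and the first part of (iv) is stated for $\lambda=-1$ and spherically symmetric states. The small improvements above require no additional argument.
\end{Rq}

\subsection{Strategy of the proof}

For a map $A\colon\R^3_v\to\R^3$, we write $S_Au(x,v):=u(x+A(v),v)$. Our unknown is
\begin{equation}\label{defh}
h(t):=S_{A(t)}f_\circ(t),\qquad A(t):=\lambda\ell(t)\Phi[f_\circ(t)].
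\end{equation}
A shear does not change integrals in $x$, so that
\begin{equation}\label{inv}
\Phi[S_Au]=\Phi[u].
\end{equation}
Thus $A=\lambda\ell\Phi[h]$, and $f_\circ$ is an explicit function of $h$. The system becomes a closed equation
\[
\partial_th+b[t,h]\cdot\nabla_{x,v}h=0,
\]
in which $b$ is as regular as $h$ and has size $t^{-2}$ up to logarithms. Hence $t=\infty$ is an ordinary time for this equation. Moreover $h(0)=f(0)$ and $h(\infty)=f_\infty$, so the wave operator is the flow map from time $\infty$ to time $0$. Compared with \cite{Big}, this has three consequences.
\begin{itemize}
\item One contraction argument solves both the forward and the backward problem. In \cite{Big}, they are treated separately, with the shears generated by $t^2\nabla_x\phi(t,tv)$ and by $\Phi[f_\infty]$ respectively.
\item Powers of $\log t$ are harmless in every estimate of the field. We may therefore estimate it in terms of $f_\circ$, where only linear changes of variables occur. One multiplier lemma then replaces the higher order commutation formulas and their case analysis.
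\item Continuity in the top norm follows from a density argument for the linear propagators.
\end{itemize}

Several ingredients come from earlier work. The norms, the use of a solution-dependent shear at top order, and the role of the derivative gained from the Poisson equation are due to \cite{Big}. The marginal $\int f\,\dr x$ is the scattering mass of \cite{IPWW}, also used in \cite{Pan22}. The reduction of scattering to a local problem in a compactified time appears in \cite{FOPW}, together with another time-dependent shear; there the equation has singular coefficients. Commuting vector fields were applied to velocity averages for \eqref{VP} in \cite{Smu}. The scheme ``bounded in a high norm, contracting in a low norm'' is Kato's \cite{Kato}, and multiplier norms are a classical tool \cite{MS}. Our contribution is the choice \eqref{defh} and the closed equation it produces.

\subsection{Outline of the paper}

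Section \ref{Sec2} contains the estimates at a fixed time. In Section \ref{Sec3}, we solve the equation for $h$ and prove Theorem \ref{Th1}. Large solutions are considered in Section \ref{Sec4}, and Section \ref{Sec5} completes the proof of Theorem \ref{Th2}. Appendix \ref{App} deals with spherically symmetric initial data.

\section{Preliminaries}\label{Sec2}

\subsection{Function spaces}

Constants may depend on $N$, $p$, and the orders and weights involved, but never on time. We denote by $\partial_1,\dots,\partial_6$ the derivatives in $(x,v)$, and we set
\[
\mu:=\frac{\la x\ra}{\la v\ra},\qquad(\mu_1,\dots,\mu_6):=(\mu,\mu,\mu,1,1,1),\qquad D^\alpha:=\mu^{|\alpha_x|}\partial_x^{\alpha_x}\partial_v^{\alpha_v},\qquad\|u\|_{X_k}:=\sum_{|\alpha|\leq k}\|D^\alpha u\|_{L^p}.
\]
The operators $D^\alpha$ obey the usual Leibniz formula. A \emph{weight} is a function $w=\la x\ra^i\la v\ra^j$ with $i,j\in\mathbb Z$. A \emph{symbol} is a function $\sigma$ such that every $D^\alpha\sigma$ is bounded. Examples are $\la x\ra^{-1}$, $\la v\ra^{-1}$, $x_i/\la x\ra$, $v_i/\la v\ra$, and $D^\alpha w/w$ for a weight $w$. In particular,
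\[
\E_k^n[u]=\sum_{|\alpha|\leq k}\|w_kD^\alpha u\|_{L^p}\simeq\|w_ku\|_{X_k},\qquad w_k:=\la x\ra^{n_x}\la v\ra^{n_v+k}.
\]
By truncation and mollification, $C_c^\infty$ is dense in $\B_k^n$.

Coefficients will be measured in multiplier norms. We define
\[
\|m\|_{M_{N-1}}:=\max_{j\leq N-1}\ \sup_{\|u\|_{X_j}\leq1}\|mu\|_{X_j},\qquad\|m\|_{M_k}:=\sum_{|\alpha|\leq k-N+1}\|D^\alpha m\|_{M_{N-1}}\quad(k\geq N).
\]
Then $M_{N-1}$ is an algebra contained in $L^\infty$, the elements of $M_N$ are locally Lipschitz, and symbols belong to every $M_k$. In what follows, $Z_j$ stands either for $X_j$, with $j\geq0$, or for $M_j$, with $j\geq N-1$. The Leibniz formula gives, for every weight $w$,
\begin{align}
\|wu\|_{Z_{j+1}}&\simeq\|wu\|_{Z_j}+\sum_{i}\|\mu_iw\,\partial_iu\|_{Z_j},\label{rec}\\
\|mu\|_{Z_j}&\lesssim\|m\|_{M_k}\|u\|_{Z_j},\qquad j\leq k.\label{prod}
\end{align}

For functions of $q\in\R^3$, we use the norms
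\[
\|\psi\|_{Y_k^\kappa}:=\sum_{j\leq k}\big\|\la q\ra^{\kappa+j-3/p}\nabla^j\psi\big\|_{L^p(\R^3)}.
\]
Let $0<\eta\leq1$ and $\varrho(q):=\eta\la q\ra$. On the ball of center $q$ and radius $\varrho(q)/2$, the function $\varrho$ is comparable to $\varrho(q)$. The rescaled Sobolev inequality on this ball yields, uniformly in $\eta$,
\begin{equation}\label{sob}
\sup\varrho^{3/p}|\psi|\lesssim\sum_{j\leq p_\infty}\|\varrho^j\nabla^j\psi\|_{L^p(\R^3)}.
\end{equation}
In particular,
\begin{equation}\label{sob2}
\la q\ra^{\kappa+j}|\nabla^j\psi(q)|\lesssim\|\psi\|_{Y_k^\kappa},\qquad j\leq k-p_\infty.
\end{equation}

\subsection{Multipliers and shears}

From now on, $c=(c_1,c_2)\in[0,1]^2$ satisfies $\max(c_1,c_2)=1$, and all estimates are uniform in $c$.

\begin{Lem}\label{LemMult}
Let $k\geq N-1$ and $q=c_1x+c_2v$. Then
\[
\|\psi(q)\|_{M_k}\lesssim\|\psi\|_{Y_k^0},\qquad\|c_2\,\mu^{-1}\psi(q)\|_{M_k}\lesssim\|\psi\|_{Y_k^1}.
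\]
\end{Lem}

\begin{proof}
Let $r:=c_1\mu+c_2$. As $c_1\la x\ra\leq1+|q|+|v|$, we have $r\lesssim\la q\ra$. Moreover, $|D^\alpha[\psi(q)]|\leq r^{|\alpha|}|\nabla^{|\alpha|}\psi|(q)$. By the Leibniz formula, it suffices to prove
\[
J:=\big\|r^i\,|\nabla^i\psi|(q)\,D^\gamma u\big\|_{L^p}\lesssim\|\psi\|_{Y_k^0}\|u\|_{X_j},\qquad i=|\alpha|+|\beta|,
\]
whenever $|\alpha|\leq k-N+1$ and $|\beta|+|\gamma|\leq j\leq N-1$. If $i\leq k-p_\infty$, this follows from \eqref{sob2}.

Otherwise $|\beta|\geq N-p_\infty\geq p_\infty$. Then $ip>3$, so that $r^{ip}\lesssim\la q\ra^{ip-3}(c_2^3+c_1^3\mu^3)$. We change variables from $v$ to $q$ in the term with $c_2^3$, and from $x$ to $q$ in the term with $c_1^3$. This gives
\[
J^p\lesssim\|\psi\|_{Y_k^0}^p\Big(\int\sup_v|D^\gamma u|^p\,\dr x+\int\sup_x\mu^3|D^\gamma u|^p\,\dr v\Big)\lesssim\|\psi\|_{Y_k^0}^p\|D^\gamma u\|_{X_{p_\infty}}^p,
\]
by the Sobolev inequality in $v$, and by \eqref{sob} in $x$ with $\eta=\la v\ra^{-1}$. Since $|\gamma|+p_\infty\leq j$, the first estimate follows.

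For the second one, write
\begin{equation}\label{split}
\mu^{-1}=\frac1{\la v\ra}\cdot\frac1{\la x\ra}+\sum_i\frac{v_i}{\la v\ra}\cdot\frac{v_i}{\la x\ra},
\end{equation}
use $c_2v_i=q_i-c_1x_i$, and apply the first estimate to $\psi$ and to $q_i\psi$.
\end{proof}

The case $c=(0,1)$ shows that, for a function $A$ of $v$ alone,
\begin{equation}\label{Av}
\|\mu^{-1}A\|_{M_k}\lesssim\|A\|_{Y_k^1},\qquad\|\mu^{-1}\nabla A\|_{M_k}\lesssim\|A\|_{Y_{k+1}^1}.
\end{equation}

\begin{Lem}\label{LemShear}
Assume that $A$ and $A'$ have norm at most $\Lambda$ in $Y_N^1$. For every weight $w$, both scales $Z$, and $j\leq N$,
\begin{align}
\|wS_Au\|_{Z_j}&\lesssim(1+\Lambda)^C\|wu\|_{Z_j},\label{sh1}\\
\|w(S_A-S_{A'})u\|_{Z_j}&\lesssim(1+\Lambda)^C\|A-A'\|_{Y_N^1}\|wu\|_{Z_{j+1}}.\label{sh2}
\end{align}
\end{Lem}

\begin{proof}
The shear preserves volume and $\|A\|_{L^\infty}\lesssim\Lambda$, which proves \eqref{sh1} in $X_0$. Next,
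\[
\nabla_xS_Au=S_A\nabla_xu,\qquad\partial_{v_i}S_Au=S_A\big(\partial_{v_i}u+\mu^{-1}\partial_iA\cdot\mu\nabla_xu\big).
\]
By \eqref{rec}, \eqref{prod} and \eqref{Av}, the validity of \eqref{sh1} for all weights thus passes from $Z_j$ to $Z_{j+1}$ when $j\leq N-1$. This settles the scale $X$. The case of $M_{N-1}$ follows from the identity $(S_Am)\,u=S_A(m\,S_{-A}u)$, and the same induction step gives $M_N$. Finally, \eqref{sh2} is a consequence of \eqref{sh1}, \eqref{Av} and
\[
(S_A-S_{A'})u=\int_0^1S_{\theta A+(1-\theta)A'}\big(\mu^{-1}(A-A')\cdot\mu\nabla_xu\big)\,\dr\theta.\qedhere
\]
\end{proof}

\subsection{Velocity averages and the force field}

Let $\rho_c[u]$ be the density of the image of $u\,\dr x\,\dr v$ under the map $(x,v)\mapsto c_1x+c_2v$. Explicitly,
\[
\rho_c[u](q)=\int u(x,q-c_1x)\,\dr x\quad\text{if }c_2=1,\qquad\rho_c[u](q)=\int u(q-c_2v,v)\,\dr v\quad\text{if }c_1=1.
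\]
We set $E_c[u]:=\nabla\Delta^{-1}\rho_c[u]$, so that $\Phi=E_{(0,1)}$.

\begin{Lem}\label{LemEll}
For $k\geq p_\infty$, we have $\|E_c[u]\|_{Y_{k+1}^1}\lesssim\E_k^{(6,6)}[u]$.
\end{Lem}

\begin{proof}
By density, we may assume $u\in C_c^\infty$. Since $\la q\ra\lesssim\la x\ra\la v\ra$ and $\la\cdot\ra^{-3}\in L^{p/(p-1)}(\R^3)$, H\"older's inequality gives $\|\la q\ra^3\rho_c[u]\|_{L^p}\lesssim\E_0^{(6,6)}[u]$. An integration by parts shows that
\[
q_i\partial_{q_j}\rho_c[u]=\rho_c\big[(x_i\partial_{x_j}+v_i\partial_{v_j}+\delta_{ij})u\big].
\]
Also, $\partial_{q_j}\rho_c[u]$ equals $\rho_c[\partial_{v_j}u]$ if $c_2=1$, and $\rho_c[\partial_{x_j}u]$ if $c_1=1$. All the operators acting on $u$ here map $\B_l^{(6,6)}$ to $\B_{l-1}^{(6,6)}$. Iterating, we obtain $\|\rho_c[u]\|_{Y_k^3}\lesssim\E_k^{(6,6)}[u]$.

Write $\rho=\rho_c[u]$ and $E=E_c[u]$. By \eqref{sob2},
\[
|E(q)|\lesssim\|\rho\|_{Y_k^3}\int\frac{\dr q'}{|q-q'|^2\la q'\ra^3}\lesssim\la q\ra^{-3/2}\|\rho\|_{Y_k^3},
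\]
so that $\|E\|_{Y_0^1}\lesssim\|\rho\|_{Y_k^3}$. Now recall the interior estimate $\|E\|_{W^{k+1,p}(B_{1/2})}\lesssim\|E\|_{L^p(B_1)}+\|\Delta E\|_{W^{k-1,p}(B_1)}$ \cite[Chapter 9]{GT}. We rescale it to the balls $B(q,\la q\ra/2)$ and sum over a covering with bounded overlap. As $\Delta E=\nabla\rho$, we get
\[
\|E\|_{Y_{k+1}^1}\lesssim\|E\|_{Y_0^1}+\|\nabla\rho\|_{Y_{k-1}^3}\lesssim\|\rho\|_{Y_k^3}.\qedhere
\]
\end{proof}

For $t\geq0$, define
\[
F_t[u](x,v):=c_1^2\,E_c[u](c_1x+c_2v),\qquad c:=\frac{(1,t)}{\max(1,t)}.
\]
By scaling, $\nabla_x\phi(t,x+tv)=F_t[f_\circ(t)](x,v)$. In the next statement, \eqref{F1} expresses the gain of one derivative. In \eqref{F2}, this derivative is traded for a factor $t^{-1}$, once the long range part of the force has been removed.

\begin{Pro}\label{ProField}
For $k\in\{N-1,N\}$ and $t\geq0$,
\begin{align}
\|\Phi[u]\|_{Y_{k+1}^1}+\la t\ra^2\|F_t[u]\|_{M_{k+1}}+\la t\ra\,\|\mu^{-1}tF_t[u]\|_{M_{k+1}}&\lesssim\E_k[u],\label{F1}\\
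\la t\ra^2\,\big\|\mu^{-1}\big(tF_t[u]-\ell'(t)\Phi[u]\big)\big\|_{M_k}&\lesssim\E_k[u].\label{F2}
\end{align}
\end{Pro}

\begin{proof}
Since $tc_1^2=c_1c_2$, Lemmas \ref{LemMult} and \ref{LemEll} give \eqref{F1}. Together with \eqref{Av}, this implies \eqref{F2} for $t\leq1$. Let $t\geq1$, assume by density that $u\in C_c^\infty$, and write $E_\theta:=E_{(\theta,1)}[u]$. As $\ell'=t/\la t\ra^2$,
\[
tF_t[u]-\ell'\Phi[u]=\frac Gt+\frac{\Phi[u]}{t\la t\ra^2},\qquad G:=E_{1/t}\Big(v+\frac xt\Big)-E_0(v).
\]
In view of \eqref{split}, we have to bound $\la x\ra^{-1}G$ and $\la x\ra^{-1}v_iG$ in $M_k$ by $Ct^{-1}\E_k[u]$.

Let $\psi_\theta(q)$ be either $E_\theta(q)$ or $q_iE_\theta(q)$. We have $\partial_\theta E_\theta=-\sum_j\partial_{q_j}E_{(\theta,1)}[x_ju]$ and $\E_k^{(6,6)}[x_ju]\lesssim\E_k[u]$. By Lemma \ref{LemEll}, both $\partial_\theta\psi_\theta$ and $\nabla\psi_\theta$ are therefore bounded in $Y_k^0$ by $C\E_k[u]$. Lemma \ref{LemMult} then shows that
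\[
\frac{\psi_{1/t}(v+x/t)-\psi_0(v)}{\la x\ra}=\int_0^{1/t}\Big(\frac1{\la x\ra}(\partial_\theta\psi_\theta)(v+\theta x)+\frac x{\la x\ra}\cdot(\nabla\psi_\theta)(v+\theta x)\Big)\dr\theta
\]
is bounded in $M_k$ by $Ct^{-1}\E_k[u]$. For the first choice of $\psi_\theta$, the left side is $\la x\ra^{-1}G$. For the second, it is
\[
\frac{v_iG}{\la x\ra}+\frac1t\,\frac{x_i}{\la x\ra}\,E_{1/t}\Big(v+\frac xt\Big),
\]
and the last term obeys the required bound by Lemmas \ref{LemMult} and \ref{LemEll}.
\end{proof}

\section{Analysis of the transport equation on $[0,\infty]$}\label{Sec3}

\subsection{The linear equation}

For a vector field $b=(b_x,b_v)$ on $\R^6$, we set
\[
|b|_k:=\|\mu^{-1}b_x\|_{M_k}+\|b_v\|_{M_k}.
\]
By \eqref{rec} and \eqref{prod}, for every weight $w$,
\begin{align}
\|w\,b\cdot\nabla u\|_{X_j}&\lesssim|b|_k\|wu\|_{X_{j+1}},&&j\leq k,\quad k\geq N-1,\label{b1}\\
\|\mu_iw\,\partial_ib\cdot\xi\|_{X_j}&\lesssim|b|_k\sum_l\|\mu_lw\,\xi_l\|_{X_j},&&j\leq k-1,\quad k\geq N.\label{b2}
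\end{align}

Let $I\subset[0,\infty]$ be a closed interval, which may contain $\infty$, and let $k\geq N$. Consider a measurable, divergence free field $b(t,x,v)$ such that $|b(t)|_k\in L^1(I)$. It grows at most linearly and is locally Lipschitz in $(x,v)$, with constants that are integrable in time. It thus generates a volume preserving, locally bi-Lipschitz flow $\varphi_{t,s}$ for $s,t\in I$. The endpoint $\infty$ plays no special role, as the change of time $t\mapsto\arctan t$ shows. The unique solution of $\partial_ty+b\cdot\nabla y=0$ with $y(s)=u$ is
\[
y(t)=U(t,s)u:=u\circ\varphi_{s,t},
\]
and source terms are handled by Duhamel's formula. We call $U$ the propagator of $b$.

\begin{Pro}\label{ProLin}
Let $n\in\mathbb Z^2$ and $s,t\in I$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $j\leq k$, we have $\E_j^n[U(t,s)u]\leq\exp\big(C\big|\int_s^t|b|_k\,\dr\tau\big|\big)\,\E_j^n[u]$.
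\item If $U'$ is the propagator of another such field $b'$, and $j\in\{N-1,N\}$, then
\[
\E_j^n\big[U(t,s)u-U'(t,s)u\big]\lesssim\exp\Big(C\int_I|b|_N\,\dr\tau\Big)\,\Big|\int_s^t|b-b'|_j\,\E_{j+1}^n[U'(\tau,s)u]\,\dr\tau\Big|.
\]
\item For $u\in\B_N^n$, the map $t\mapsto U(t,s)u$ is continuous from $I$ to $\B_N^n$.
\end{enumerate}
\end{Pro}

\begin{proof}
We prove (a) for all weights at once, by induction on $j$. The case $j=0$ follows from $|b\cdot\nabla w|\lesssim|b|_k\,w$. Let $j\geq1$, $wu\in X_j$ and $y(t):=U(t,s)u$.

We first check that $wy$ stays in $X_j$. Since the flow is locally bi-Lipschitz, $\xi=\nabla y$ is locally in $L^p$, and it solves
\[
(\partial_t+b\cdot\nabla)\xi_i=-\partial_ib\cdot\xi .
\]
This system is a linear ODE along each characteristic, so its solution is unique. By \eqref{b2} and the induction hypothesis, Picard iteration in Duhamel's formula produces a solution for which every $\mu_iw\xi_i$ is bounded in $X_{j-1}$. Hence $wy$ is bounded in $X_j$, by \eqref{rec}.

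Now let $|\alpha|\leq j$ and $W:=w\mu^{|\alpha_x|}$. Commuting one derivative at a time, we find
\[
(\partial_t+b\cdot\nabla)(W\partial^\alpha y)=(b\cdot\nabla W)\,\partial^\alpha y-W\sum\partial^\beta\big(\partial_ib\cdot\nabla\partial^\gamma y\big),
\]
where the sum has $|\alpha|$ terms, each with $\beta+e_i+\gamma=\alpha$. By \eqref{b2}, applied with the weight $w\mu^{|\gamma_x|}$, the right side is bounded in $L^p$ by $C|b|_k\|wy\|_{X_j}$. We apply Duhamel's formula in $L^p$, where $U$ is an isometry, sum over $\alpha$, and use Gr\"onwall's lemma. This proves (a).

The difference $y(t)=U(t,s)u-U'(t,s)u$ vanishes at time $s$ and solves
\[
(\partial_t+b\cdot\nabla)y=-(b-b')\cdot\nabla U'(t,s)u .
\]
Thus (b) follows from (a) and \eqref{b1}. Taking $b'=0$ in (b), we see that $U(t,t_0)u\to u$ in $\B_N^n$ as $t\to t_0$, for $u\in\B_{N+1}^n$. By (a) and density, this holds for all $u\in\B_N^n$. Since $U(t,s)=U(t,t_0)U(t_0,s)$, we obtain (c).
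\end{proof}

The shear $S_B$ is the propagator, over a unit time, of the field $(-B(v),0)$. By (a) and \eqref{Av},
\begin{equation}\label{sh3}
\E_N^n[S_Bu]\leq\exp\big(C\|B\|_{Y_N^1}\big)\,\E_N^n[u].
\end{equation}

\subsection{The equation satisfied by $h$}

In terms of $f_\circ$, the system \eqref{VP} reads
\begin{equation}\label{eqfo}
\partial_tf_\circ+a\cdot\nabla f_\circ=0,\qquad a:=\lambda(tF,-F),\qquad F:=F_t[f_\circ(t)].
\end{equation}
The field $a$ is divergence free because $F$ is a function of $x+tv$. By the chain rule, if $A(t,v)$ is Lipschitz, then a function $y$ is transported by $a$ if and only if $S_Ay$ is transported by
\begin{equation}\label{conj}
a^A:=S_A\big(a_x-(a_v\cdot\nabla_v)A-\partial_tA,\ a_v\big),
\end{equation}
where $S_A$ acts on each component. The field $a^A$ is again divergence free, since shears preserve volume. This remains true if $\partial_tA$ is replaced by any function of $(t,v)$.

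Given $t\in\R_+$ and an arbitrary $h\in\B_N$, we now define successively
\[
A:=\lambda\ell\,\Phi[h],\qquad f_\circ:=S_{-A}h,\qquad F:=F_t[f_\circ],\qquad\Psi:=\lambda\sum_i\partial_{v_i}\Phi[F_if_\circ],
\]
and the divergence free field
\begin{equation}\label{defb}
b[t,h]:=\lambda S_A\Big(\big(tF-\ell'\Phi[f_\circ]\big)+(F\cdot\nabla_v)A-\ell\,\Psi,\ -F\Big).
\end{equation}

\begin{Pro}\label{ProNL}
Let $\E_N[h],\E_N[h']\leq R$, and use primes for the quantities associated with $h'$. There is $C=C(N,p)$ such that, with $L:=C(1+R)^C(1+\ell(t))^C$,
\begin{align}
\|A\|_{Y_{N+1}^1}+\E_N[f_\circ]&\leq L\,\E_N[h],&\|A-A'\|_{Y_N^1}+\E_{N-1}[f_\circ-f_\circ']&\leq L\,\E_{N-1}[h-h'],\label{NL1}\\
|b[t,h]|_N+\|\Psi\|_{Y_N^1}&\leq\frac L{\la t\ra^2}\,\E_N[h],&|b[t,h]-b[t,h']|_{N-1}&\leq\frac L{\la t\ra^2}\,\E_{N-1}[h-h'].\label{NL2}
\end{align}
\end{Pro}

\begin{proof}
We let the constant in $L$ increase from line to line. The bounds on $A$ and $A-A'$ are contained in \eqref{F1}. Those on $f_\circ$ and on
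\[
f_\circ-f_\circ'=S_{-A}(h-h')+(S_{-A}-S_{-A'})h'
\]
then follow from Lemma \ref{LemShear}.

Write $b=S_A\tilde b$. The field $\tilde b$ is a sum of terms which are linear or bilinear in $f_\circ$, because $A=\lambda\ell\Phi[f_\circ]$. Let $k\in\{N-1,N\}$. By Proposition \ref{ProField}, the linear terms are bounded in $|\cdot|_k$ by $C\la t\ra^{-2}\E_k[f_\circ]$. For the bilinear ones, \eqref{prod}, \eqref{Av} and \eqref{F1} give
\[
\big\|\mu^{-1}(F_t[u]\cdot\nabla_v)\Phi[u']\big\|_{M_k}+\big\|\nabla_v\Phi\big[F_t[u]\,u'\big]\big\|_{Y_k^1}\lesssim\la t\ra^{-2}\,\E_k[u]\,\E_k[u'].
\]
Using \eqref{Av} once more, together with \eqref{NL1}, we get
\[
|\tilde b|_N+\|\Psi\|_{Y_N^1}\leq L\la t\ra^{-2}\E_N[h],\qquad|\tilde b-\tilde b'|_{N-1}\leq L\la t\ra^{-2}\E_{N-1}[h-h'].
\]
It remains to apply Lemma \ref{LemShear}, in the scale $M$, to $b=S_A\tilde b$ and to $b-b'=S_A(\tilde b-\tilde b')+(S_A-S_{A'})\tilde b'$.
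\end{proof}

We write $L\la t\ra^{-2}=K(R)\,\omega(t)$, where $K(R):=C(1+R)^C$ and $\omega(t):=\la t\ra^{-2}(1+\ell(t))^C$. Note that $\omega$ is integrable on $\R_+$.

\begin{Lem}\label{LemEq}
On any interval of $\R_+$, the change of unknown \eqref{defh} is a bijection between the solutions of \eqref{VP} and the weakly continuous, locally bounded, $\B_N$-valued solutions of
\begin{equation}\label{eqh}
\partial_th+b[t,h(t)]\cdot\nabla h=0.
\end{equation}
For these solutions, $\partial_t\Phi[h]=\Psi$ and $b=a^A$.
\end{Lem}

\begin{proof}
By \eqref{inv}, \eqref{F1} and \eqref{sh1}, the map $f_\circ\mapsto h$ is a bijection of $\B_N$ at each time, and both it and its inverse are bounded on bounded sets, locally uniformly in time. The equations \eqref{eqfo} and \eqref{eqh} can be written in divergence form, and $b_vh=S_A(a_vf_\circ)$. Integrating either of them in $x$ thus gives the same identity,
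\[
\partial_t\int h\,\dr x=\partial_t\int f_\circ\,\dr x=\lambda\operatorname{div}_v\int Ff_\circ\,\dr x .
\]
In both cases, therefore, $\partial_t\Phi[h]=\Psi$. Hence $A$ is locally Lipschitz, with $\partial_tA=\lambda\ell'\Phi[f_\circ]+\lambda\ell\Psi$. Comparing \eqref{conj} with \eqref{defb}, we find $b=a^A$, so the two equations are equivalent.
\end{proof}

By \eqref{NL2} and Proposition \ref{ProLin}, such solutions are strongly continuous and satisfy $h(t)=U(t,s)h(s)$, where $U$ is the propagator of $b[\cdot,h]$. By a solution of \eqref{eqh} on a closed interval $I\subset[0,\infty]$, we mean one that belongs to $C(I;\B_N)$. We say that it is \emph{bounded by $R$} if $\sup_I\E_N[h]\leq R$.

\subsection{Well-posedness}

\begin{Pro}\label{ProWP}
Let $I\subset[0,\infty]$ be a closed interval and $R>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is $\delta_0(N,p)>0$ with the following property. If $RK(2R)\int_I\omega\leq\delta_0$, $t_0\in I$ and $\E_N[u]\leq R$, then \eqref{eqh} has a solution on $I$, bounded by $2R$, such that $h(t_0)=u$.
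\item Let $h$ and $h'$ be solutions on $I$ bounded by $R$. Let $s,t\in I$, $n_x,n_v\geq7$ and $\E_N^n[h'(s)]\leq M$. Then
\begin{align}
\E_N^n[h(t)]&\leq e^{CRK(R)}\,\E_N^n[h(s)],\label{bound}\\
\E_{N-1}^n[h(t)-h'(t)]&\leq C_{R,M}\,\E_{N-1}^n[h(s)-h'(s)],\label{lip}
\end{align}
with constants independent of $I$. In particular, a solution is determined by its value at any one time of $I$.
\end{enumerate}
\end{Pro}

\begin{proof}
(a) Consider the set of those $h\in C(I;\B_{N-1})$ which satisfy $\sup_I\E_N[h]\leq2R$. As $\B_N$ is reflexive, this set is complete for the distance $\sup_I\E_{N-1}[h-h']$. Define $(\mathcal Th)(t):=U(t,t_0)u$, where $U$ is the propagator of $b[\cdot,h]$. By \eqref{NL2} and Proposition \ref{ProLin}, we have $\mathcal Th\in C(I;\B_N)$ and
\[
\sup_I\E_N[\mathcal Th]\leq e^{C\delta_0}R,\qquad\sup_I\E_{N-1}[\mathcal Th-\mathcal Th']\leq Ce^{C\delta_0}\delta_0\,\sup_I\E_{N-1}[h-h'].
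\]
For small $\delta_0$, the map $\mathcal T$ is a contraction of this set. Its fixed point is the required solution.

(b) The bound \eqref{bound} follows from \eqref{NL2} and Proposition \ref{ProLin}(a). Next, we write
\[
h(t)-h'(t)=U(t,s)\big(h(s)-h'(s)\big)+\big(U(t,s)-U'(t,s)\big)h'(s).
\]
By Proposition \ref{ProLin}, \eqref{NL2} and \eqref{bound},
\[
\E_{N-1}^n[h(t)-h'(t)]\leq C_{R,M}\Big(\E_{N-1}^n[h(s)-h'(s)]+\Big|\int_s^t\omega\,\E_{N-1}[h-h']\,\dr\tau\Big|\Big).
\]
Since $\E_{N-1}\leq\E_{N-1}^n$, Gr\"onwall's lemma gives \eqref{lip}.
\end{proof}

For any $R$, the condition in (a) holds on sufficiently short intervals, and on $[T,\infty]$ for large $T$. In particular, a solution can be continued as long as its $\B_N$ norm stays bounded.

\subsection{Modified scattering}

We now check that scattering in the sense of \eqref{defg} amounts to solving \eqref{eqh} up to $t=\infty$.

\begin{Pro}\label{ProScat}
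\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $h$ be a solution on $[0,\infty]$ bounded by $R$. Assume that $h(s)\in\B_N^n$ for some $s\in[0,\infty]$, where $n_x,n_v\geq7$. Then the corresponding solution $f$ scatters to $f_\infty:=h(\infty)$. Moreover, $g(t)\to f_\infty$ in $\B_N^n$, and
\[
\E_N^n[g(t)]\leq e^{CRK(R)}\,\E_N^n[h(s)],\qquad\E_{N-1}^n[g(t)-f_\infty]\leq C_R\,\frac{(1+\ell(t))^C}{\la t\ra}\,\E_N^n[h(s)],
\]
where $C_R$ is nondecreasing in $R$.
\item Let $f$ be a solution on $\R_+$ such that $\E_N[f_\circ(t)]=O(\la t\ra^\delta)$ for every $\delta>0$. Then $h$ extends to a solution on $[0,\infty]$. This is the case if $f$ scatters to some $f_\infty$, and then $h(\infty)=f_\infty$.
\end{enumerate}
\end{Pro}

\begin{proof}
(a) We have $g(t)=S_{B(t)}h(t)$, where
\[
B(t):=\lambda\ell(t)\big(\Phi[h(\infty)]-\Phi[h(t)]\big)=\lambda\ell(t)\int_t^\infty\Psi\,\dr\tau .
\]
By \eqref{NL2}, $\|B(t)\|_{Y_N^1}\leq RK(R)\,\ell(t)\int_t^\infty\omega$, which is bounded by $CRK(R)\la t\ra^{-1}(1+\ell)^C$. The bound on $\E_N^n[g]$ then follows from \eqref{sh3} and \eqref{bound}. Next, write
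\[
g(t)-f_\infty=S_{B(t)}\big(h(t)-f_\infty\big)+\big(S_{B(t)}f_\infty-f_\infty\big).
\]
The first term tends to $0$ in $\B_N^n$ by Proposition \ref{ProLin}(c). So does the second, by \eqref{sh2} and the density of $\B_{N+1}^n$. For the rate in $\B_{N-1}^n$, we apply Proposition \ref{ProLin}(b) with $b'=0$ to $h(t)-f_\infty=U(t,\infty)f_\infty-f_\infty$, and \eqref{sh2} to the second term.

(b) By \eqref{F1} and \eqref{sh1}, $\E_N[h(t)]$ is also $O(\la t\ra^\delta)$ for every $\delta>0$. Since $K$ grows polynomially, \eqref{NL2} shows that $|b|_N$ is integrable on $\R_+$. Proposition \ref{ProLin} then extends $h$ continuously to $[0,\infty]$.

If $f$ scatters to $f_\infty$, then $f_\circ=S_{-\lambda\ell\Phi[f_\infty]}\,g$ grows at most like a power of $\ell$ in $\B_N$, so the above applies. Moreover, $g(t)$ converges weakly to $f_\infty$ in $\B_N$, and $\Phi[g(t)]=\Phi[h(t)]$ by \eqref{inv}. Hence $\Phi[f_\infty]=\Phi[h(\infty)]$. Thus $g$ is the function studied in (a), and its limit is $h(\infty)$.
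\end{proof}

\subsection{Small data solutions}

\begin{proof}[Proof of Theorem \ref{Th1}]
Let $(t_0,u)$ be $(0,f_{\mathrm{data}})$ or $(\infty,f_\infty)$, and let $R:=\E_N[u]\leq\varepsilon_0$. If $\varepsilon_0$ is small, Proposition \ref{ProWP}(a) applies with $I=[0,\infty]$. It gives a solution $h$, bounded by $2R$, with $h(t_0)=u$. By Lemma \ref{LemEq}, $h$ corresponds to a solution $f$ of \eqref{VP} on $\R_+$, and $f(0)=h(0)$ because $\ell(0)=0$.

Proposition \ref{ProScat}(a), with $s=t_0$, gives (B) and (C) as soon as $e^{2CRK(2R)}\leq2$. It also gives their versions in $\B_N^n$. Uniqueness follows from \eqref{lip}, combined with Proposition \ref{ProScat}(b) when $t_0=\infty$. Negative times are covered by the symmetry $f(t,x,v)\mapsto f(-t,x,-v)$.
\end{proof}

\section{Large solutions and their perturbations}\label{Sec4}

\subsection{Stability of scattering solutions}

\begin{Pro}\label{ProStab}
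Let $\mathbf h$ be a solution of \eqref{eqh} on $[0,\infty]$, and let $t_0\in\{0,\infty\}$ and $M>0$. There exist $\delta,M'>0$ such that every $u$ with
\[
\E_N[u]\leq M,\qquad\E_{N-1}[u-\mathbf h(t_0)]\leq\delta
\]
is the value at $t_0$ of a solution on $[0,\infty]$ bounded by $M'$.
\end{Pro}

\begin{proof}
Bold letters refer to $\mathbf h$. Let $\Gamma:=\exp(C\int_0^\infty|\mathbf b|_N\,\dr t)$, with $C$ as in Proposition \ref{ProLin}(a), and let $M':=8\Gamma M$. Fix $T$ so large that Proposition \ref{ProWP}(a) applies on $[T,\infty]$ with $R=2\Gamma M$. The constants in $O(\delta)$ below depend only on $\mathbf h$, $M$ and $T$.

Let $h$ be a solution with $h(t_0)=u$, bounded by $M'$ on a closed interval $J\ni t_0$. By \eqref{lip}, $\E_{N-1}[h-\mathbf h]=O(\delta)$ on $J$. By \eqref{NL1} and the gain of one derivative in \eqref{F1},
\[
\|A-\mathbf A\|_{Y_N^1}+|a-\mathbf a|_N=O(\delta)\qquad\text{on }J\cap[0,T].
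\]
The function $S_{\mathbf A-A}h=S_{\mathbf A}f_\circ$ is transported by $a^{\mathbf A}$, whereas $\mathbf b=\mathbf a^{\mathbf A}$. The term $\partial_t\mathbf A$ cancels in the difference of these two fields. Hence \eqref{conj}, \eqref{Av} and \eqref{sh1} give $|a^{\mathbf A}-\mathbf b|_N=O(\delta)$. By Proposition \ref{ProLin}(a) and \eqref{sh3}, if $\delta$ is small,
\[
\E_N[h(t)]\leq\Gamma e^{O(\delta)}\,\E_N[h(s)]\leq2\Gamma\,\E_N[h(s)],\qquad s,t\in J\cap[0,T].
\]

If $t_0=0$, a continuity argument now shows that $h$ exists on $[0,T]$ and is bounded there by $2\Gamma M$. By the choice of $T$, it extends to $[T,\infty]$ with the bound $4\Gamma M$. If $t_0=\infty$, then $h$ exists on $[T,\infty]$ with the bound $2M$, and the continuity argument extends it to $[0,T]$ with the bound $4\Gamma M$.
\end{proof}

\subsection{Compactly supported data}

This subsection and the appendix are needed only for Theorem \ref{Th2}(iv). We use the following theorem of Pfaffelmoser and Schaeffer \cite{Pfa,Sch}, see also \cite{Rein}. For either sign of $\lambda$, a nonnegative datum in $C_c^1(\R^6)$ launches a unique $C^1$ solution of \eqref{VP} whose support is bounded on bounded time intervals, and this solution exists for all $t\in\R$.

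\begin{Lem}\label{LemComp}
Let $t_0\in[0,\infty]$ and let $u\in C_c^N(\R^6)$ be nonnegative. Then the solution of \eqref{eqh} with $h(t_0)=u$ exists on $\R_+$. If $t_0=\infty$, it therefore exists on $[0,\infty]$.
\end{Lem}

\begin{proof}
Proposition \ref{ProWP}(a) gives a solution near $t_0$. The field $b$ is $C^1$ in $(x,v)$, because $Y_N^0\subset C^1$, and so is its flow. Hence $f(t)$ is nonnegative and lies in $C_c^1$ at each finite time of existence. It follows that $f$ is a restriction of the global $C^1$ solution recalled above.

On a bounded time interval, $f_\circ$ is thus supported in a fixed compact set, and $\nabla f_\circ$ and $\nabla a$ are bounded. Let $\chi\in C_c^\infty$ be equal to $1$ near this set. The Gagliardo--Nirenberg inequalities give the classical commutator estimate
\[
\|[\partial^\alpha,\chi a\cdot\nabla]f_\circ\|_{L^p}\lesssim\|\nabla(\chi a)\|_{L^\infty}\|f_\circ\|_{W^{N,p}}+\|\chi a\|_{W^{N,p}}\|\nabla f_\circ\|_{L^\infty},\qquad|\alpha|\leq N.
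\]
With constants depending on the interval, $\|\chi a\|_{W^{N,p}}\lesssim\E_N[f_\circ]\simeq\|f_\circ\|_{W^{N,p}}$ by \eqref{F1}. By Gr\"onwall's lemma, $\E_N[f_\circ]$, and hence $\E_N[h]$, cannot blow up at a finite time.
\end{proof}

\section{Continuity of the wave operators}\label{Sec5}

\begin{Pro}\label{ProCont}
Let $h$ and $(h^\nu)_{\nu\geq1}$ be solutions on $[0,\infty]$, all bounded by $R$, and let $n_x,n_v\geq7$. If $h^\nu(t_0)\to h(t_0)$ in $\B_N^n$ for one $t_0\in[0,\infty]$, then $h^\nu(t)\to h(t)$ in $\B_N^n$ for every $t\in[0,\infty]$.
\end{Pro}

\begin{proof}
The propagators $U^\nu(t,s)$ and $U(t,s)$ are uniformly bounded on $\B_N^n$. Since $h^\nu(t)=U^\nu(t,t_0)h^\nu(t_0)$, it suffices to show that $U^\nu(t,s)\to U(t,s)$ strongly on $\B_N^n$ for all $s,t$. For uniformly bounded operators, strong convergence can be tested on the dense subspace $\B_{N+1}^n$, and it is preserved by products.

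\emph{Finite times.} By Lemma \ref{LemEq},
\[
U(t,s)=S_{A(t)}\,V(t,s)\,S_{-A(s)},
\]
where $V$ is the propagator of $a$. The same formula holds with superscripts $\nu$. By \eqref{lip}, \eqref{NL1} and \eqref{F1}, on bounded time intervals,
\[
\sup_t\big(\|A^\nu-A\|_{Y_N^1}+|a^\nu-a|_N\big)\to0,\qquad\sup_t|a|_{N+1}<\infty .
\]
The shears converge strongly by \eqref{sh2}. Proposition \ref{ProLin}(a), with $k=N+1$, shows that $V$ is bounded on $\B_{N+1}^n$. Then $V^\nu(t,s)\to V(t,s)$ strongly by Proposition \ref{ProLin}(b) with $j=N$.

\emph{The case $t<s=\infty$.} Let $u\in\B_{N+1}^n$ and $t\leq T<\infty$. By Proposition \ref{ProLin}(b) with $b'=0$,
\[
\E_N^n\big[U^\nu(t,\infty)u-U^\nu(t,T)u\big]\leq C_R\,\E_N^n\big[U^\nu(T,\infty)u-u\big]\leq C_R\,\E_{N+1}^n[u]\int_T^\infty\omega ,
\]
uniformly in $\nu$, and likewise for $U$. We let $\nu\to\infty$, using the previous step, and then $T\to\infty$.

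\emph{The case $s<t=\infty$.} This follows from the previous case and the identity
\[
U^\nu(\infty,s)-U(\infty,s)=U^\nu(\infty,s)\big(U(s,\infty)-U^\nu(s,\infty)\big)U(\infty,s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
The isometry $u(x,v)\mapsto u(x,-v)$ conjugates $\W_-$ to $\W_+$, so we only consider $\W_+$. By Proposition \ref{ProScat} and \eqref{bound}, $\mathcal O_+^{N,n}$ is the set of the values $h(\infty)$ of the $\B_N^n$-valued solutions of \eqref{eqh} on $[0,\infty]$, and
\[
\W_+\colon h(\infty)\longmapsto h(0).
\]
By uniqueness, this map is well defined and injective, and its domain contains $0$.

Proposition \ref{ProStab}, with $t_0=\infty$ and then $t_0=0$, shows that the domain and the image are open. It also shows that the corresponding solutions are uniformly bounded on the sets described in (iii). Therefore (ii) follows from Proposition \ref{ProCont}, and (iii) from \eqref{bound} and \eqref{lip}. As both sets are open, the first part of (iv) follows from Lemma \ref{LemComp}, and the second from Proposition \ref{ProSph} below.
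\end{proof}

\appendix

\section{Spherically symmetric initial data}\label{App}

Let $\lambda=-1$, and let $f_0\in C_c^1(\R^6)$ be nonnegative and invariant under simultaneous rotations of $x$ and $v$. By a theorem of Horst \cite{Horst}, see also \cite[Lemma 3.1]{Pan21}, the corresponding solution satisfies
\begin{equation}\label{horst}
\|\nabla_x\phi(t)\|_{L^\infty}\lesssim\la t\ra^{-2},\qquad t\geq0.
\end{equation}
This is the only consequence of the symmetry that we use. In this appendix, constants may depend on the solution.

\begin{Pro}\label{ProSph}
If $f_0\in C_c^N(\R^6)$ is nonnegative and the corresponding solution satisfies \eqref{horst}, then $f_0\in\W_+(\mathcal O_+^{N,n})$.
\end{Pro}

\begin{proof}
Lemma \ref{LemComp} applies with any exponent $r\in[p,\infty)$ in place of $p$. Hence $f_\circ$ is locally bounded in time in every $W^{N,r}$ with $r<\infty$. For $t\geq1$, we write $y\preceq z$ if $y\leq C_\delta t^\delta z$ for every $\delta>0$. By \eqref{eqfo} and \eqref{horst}, $f_\circ(t)$ is supported in a set $\{|x|\lesssim1+\ell(t),\ |v|\lesssim1\}$. In view of Proposition \ref{ProScat}(b), it is thus enough to prove that $\|f_\circ\|_{W^{N,p}}\preceq1$.

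Let $\rho:=\rho_{(1/t,1)}[f_\circ]$ and $E:=\nabla\Delta^{-1}\rho$. Then $\rho$ is supported in a fixed ball, $\|\rho\|_{W^{j,r}}\preceq\|f_\circ\|_{W^{j,r}}$ for $1<r\leq\infty$, and
\[
a=\lambda\big(t^{-1}E(v+x/t),\ -t^{-2}E(v+x/t)\big).
\]
Fix $0<\eta<1$ and set $y_{k,r}:=\sum_{|\alpha|=k}t^{-\eta|\alpha_v|}\|\partial^\alpha f_\circ\|_{L^r}$. When we differentiate \eqref{eqfo}, the coefficient $\nabla_va_x$ carries a factor $t^{-1}$ and replaces a $v$-derivative of $f_\circ$ by an $x$-derivative. The coefficient $\nabla_xa_v$ does the opposite and carries $t^{-3}$. The other two first derivatives of $a$ carry $t^{-2}$. Hence, in the integrated sense,
\begin{equation}\label{tri}
y_{k,r}'\lesssim t^{-1-\eta}\|\nabla E\|_{L^\infty}\,y_{k,r}+\sum_{2\leq j\leq k}\big\||\nabla^ja|\,|\nabla^{k+1-j}f_\circ|\big\|_{L^r}.
\end{equation}

Take first $k=1$ and $r=\infty$, so that the sum is empty. The classical logarithmic estimate for densities supported in a fixed ball \cite{Rein} gives
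\[
\|\nabla E\|_{L^\infty}\lesssim(1+\|\rho\|_{L^\infty})\log(e+\|\nabla\rho\|_{L^\infty})\preceq\log(e+y_{1,\infty}).
\]
By \eqref{tri}, $\log\log(e+y_{1,\infty})$ is bounded, and so $\|\nabla E\|_{L^\infty}\preceq1$.

We now show, by induction on $k\leq N$, that $\|f_\circ\|_{W^{k,r}}\preceq1$ for all $1<r<\infty$. For $k=0$, these norms are conserved. If the claim holds for $k-1$, the Calder\'on--Zygmund inequality gives $\|\nabla E\|_{W^{k-1,2r}}\preceq1$. By H\"older's inequality on the support of $f_\circ$, the sum in \eqref{tri} is then $\preceq t^{-1}$. Gr\"onwall's lemma yields $y_{k,r}\preceq1$, and therefore $\|f_\circ\|_{W^{k,r}}\preceq t^{k\eta}$. Since $\eta$ is arbitrary, the claim holds for $k$.
\end{proof}

\end{document}
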